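\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\polylog}{\mathrm{polylog}}

\title{Polylogarithmic Multiserver Chasing and Optimal Top-$k$ Regret}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bubeck, Rabani and Sellke introduced the problem of chasing functions with $k$ servers and gave an $O(k^2)$-competitive algorithm for online $k$-means. They asked whether a polylogarithmic ratio is possible against an oblivious adversary. We reduce the chasing of well-sharpened functions to the $k$-server problem in a way that is valid against such an adversary. Combined with the recent $O(\log^2k)$ bound for $k$ servers, this gives ratio $\polylog(k)$ for $k$-means, and for every fixed power of the distance, in every metric space. It also gives deterministic ratio $k\,\polylog(k)$.

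The same authors asked whether online convex optimization with $k$ actions admits dimension-free regret. We determine the minimax regret up to an absolute constant for all $k\ge2$, all dimensions and all horizons. Dimension-free regret is possible, and for $T\ge k\log k$ its optimal order is $(k\log k)^{1/3}T^{2/3}$.
\end{abstract}

\section{Introduction}

\paragraph{Motivation and problem statement.}
In the $k$-chasing problem of Bubeck, Rabani and Sellke~\cite{BRS}, $k$ servers move in a metric space while nonnegative functions $f_1,f_2,\dots$ arrive online. After seeing $f_t$ the algorithm may move. It pays the distance traveled plus the least value of $f_t$ at a server. The requests $\dist(\cdot,z_t)$ and $\dist(\cdot,z_t)^2$ give online $k$-median and online $k$-means. Both contain the $k$-server problem~\cite{MMS}, since a request can be repeated.

General convex functions cannot be chased competitively, even by two servers in the plane~\cite{BRS}. The main positive result of~\cite{BRS} concerns \emph{well-sharpened} functions. It gives ratio $O(k^2)$ for $k$-means and $O(k)^\gamma$ for $\gamma$-th powers, against an adaptive online adversary. Their reduction chooses its $k$-server requests by looking at the actual positions of the servers. It therefore cannot use algorithms designed for an oblivious adversary, except in the case of $k$-median. They singled out a polylogarithmic ratio for $k$-means as an open problem.

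The $k$-server problem itself has since been settled. Coester, Koutsoupias and Zbysi\'nski~\cite{CKZ} proved that the deterministic ratio is $k$. A preprint of OpenAI~\cite{OAI} gives randomized ratio $O(\log^2k)$ in every metric space, matching~\cite{BCR}. Coester, Huang and Mitzenmacher~\cite{CHM} extended the $k$-median reduction to batches of points whose cost is a norm of their distances. Such costs are homogeneous of degree one, which excludes squared distances. To our knowledge $O(k^2)$ has remained the best ratio for $k$-means against any adversary.

The second problem of~\cite{BRS} is top-$k$ online convex optimization. In each of $T$ rounds a player picks $k$ points of the unit ball of $\RR^d$ and pays the least value at these points of a convex $1$-Lipschitz function. Regret is measured against the best $k$ fixed points. For $k=1$ it is $O(\sqrt T)$ in any dimension~\cite{Zin}. For $k\ge2$, the bounds in~\cite{BRS} are $O(\sqrt{kdT\log T})$ and $\Omega(k^{-2/(d-1)}\sqrt{kT})$, with $\tilde O(\sqrt{kT})$ for linear losses. Whether the dependence on $d$ can be removed for convex losses was left open.

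\paragraph{Our results.}
We show that, in every metric space, online $k$-means has ratio $O(\log^{13}k)$ against an oblivious adversary and $O(k\log^{11}k)$ against an adaptive online adversary. Its deterministic ratio is $k\,\polylog(k)$. For $\gamma$-th powers only the exponent of the logarithm changes, so $k^\gamma$ becomes $(\log k)^{O(\gamma)}$ in the oblivious case. These bounds follow from a reduction (Theorem~\ref{thm:chase}) that uses the theorem of~\cite{OAI} as a black box. They match the $k$-server lower bounds up to polylogarithmic factors. We do not prove the exact orders $\log^2k$ and $k$, which remain open.

For regret we obtain the exact order (Theorem~\ref{thm:regret}). When $d\ge\ln k$ it is
\[
\min\big\{T,\ (k\log k)^{1/3}T^{2/3},\ (d\log k)^{1/4}\sqrt{kT}\big\}.
\]
Thus a second action raises the dimension-free rate from $T^{1/2}$ to $T^{2/3}$, and the price of the dimension is $d^{1/4}$ rather than $d^{1/2}$. We make no claim of computational efficiency for either problem.

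We use several earlier ideas. Random sampling of requests comes from~\cite{BRS}, who adapted it from~\cite{ABN}. Protecting balls of large mass, and controlling a sum over scales by mass ratios, appear in~\cite{Lee,OAI}. Our regret algorithm combines the Prod update~\cite{CMS}, hierarchies of experts~\cite{CGGG}, and experts indexed by their updates~\cite{BPS}. One-sided covers are also chained in~\cite{AB}, for multiclass prediction. Our lower bound uses maxima of nearly orthogonal linear functions, as Feldman~\cite{Fel} does.

\section{Well-sharpened functions against an oblivious adversary}

Fix $k\ge2$ and a metric space $(X,\dist)$ with more than $k$ points. Balls $B(x,r)$ are closed. Competitive bounds allow an additive constant depending on $X$, $k$ and the initial positions. We may therefore take these positions to be distinct. The following definition is from~\cite{BRS}.

\begin{defn}
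A function $f\ge0$ with $f(z)=0$ is \emph{$(A,\beta)$-well-sharpened} about $z$, where $A,\beta\ge1$, if for all $x,y\ne z$,
\[
\dist(x,z)\le A\,\dist(y,z)\quad\Longrightarrow\quad \frac{f(x)}{\dist(x,z)}\le\beta\,\frac{f(y)}{\dist(y,z)}.
\]
\end{defn}

Let $\mathcal A$ be a randomized $k$-server algorithm on $X$ whose expected cost on every fixed sequence is at most $\alpha\OPT+b$, where $\alpha\ge1$. By~\cite[Theorem 1.1]{OAI}, one exists on every metric space with $\alpha=O(\log^2k)$. We may assume that $\mathcal A$ is lazy~\cite{MMS}: it moves one server to an uncovered request and otherwise stays still. Put $L=\ln(100k)$ and $K=100L$.

\begin{thm}\label{thm:chase}
There is $A=O(\alpha^2L^3)$ such that $(A,\beta)$-well-sharpened functions can be $k$-chased with ratio $O(\beta\alpha^2L^2)$ against an oblivious adversary, and with ratio $O(\beta k\alpha L^2)$ against an adaptive online adversary.
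\end{thm}

The function $c\,\dist(\cdot,z)^\gamma$ is $(A,A^{\gamma-1})$-well-sharpened. A $\kappa$-well-conditioned convex function with minimum zero is $(A,\kappa A)$-well-sharpened. Moreover, the deterministic ratio is at most the product of the oblivious and adaptive online ratios~\cite{BBKTW}. That theorem needs finitely many possible answers at each step, which holds here because our algorithms occupy only initial positions and centers of requests. Taking $\alpha=O(\log^2k)$ gives the following.

\begin{cor}
In every metric space, requests $c_t\dist(\cdot,z_t)^{\gamma_t}$ with $c_t\ge0$ and $1\le\gamma_t\le\gamma$ can be chased with oblivious ratio $O(\log^7k)^{\gamma-1}\cdot O(\log^6k)$. For fixed $\gamma$, the adaptive online and deterministic ratios are $k\,\polylog(k)$. In every normed space, $\kappa$-well-conditioned convex functions can be chased with oblivious ratio $O(\kappa\log^{13}k)$.
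\end{cor}

\subsection{From functions to balls}

For a sequence of balls, let $\OPT_{\rm ball}$ be the least movement needed to have a server in each ball in turn. The main step is to replace each ball by a single point without increasing the optimum by much.

\begin{thm}\label{thm:balls}
There are $C=O(\alpha^2L^3)$, a constant $b'$, and a deterministic online procedure which, given balls $B(z_t,r_t)$, outputs points $w_t\in B(z_t,Cr_t)$ whose $k$-server optimum satisfies
\[
\OPT(w)\le O(\alpha L^2)\,\OPT_{\rm ball}+b'.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:chase}]
Let $A=2C$. Given a request $f$ with center $z$, define
\[
s(r)=\sup\{f(x)/\dist(x,z):0<\dist(x,z)\le r\},\qquad \sup\emptyset=0.
\]
Draw a fresh uniform $U\in[0,1]$ and issue the ball $B(z,r)$ with $r=\inf\{r'\ge0:s(Ar')\ge U\}$. If this set is empty, issue nothing. Theorem~\ref{thm:balls} turns the ball into a point, which we give to a lazy $k$-server algorithm $V$.

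Our servers follow $V$, but serve $f$ before $V$ moves. Let $D$ be the distance from $z$ to the nearest server. If $s(D)\le1$ we serve $f$ in place, and otherwise we make a round trip to $z$. This costs at most $2D\min\{1,s(D)\}$. If $U\le s(D)$, the point given to $V$ lies within $D/2$ of $z$, so $V$ pays at least $D/2$. Hence our expected cost is at most five times that of $V$.

Suppose the adversary serves $f$ from $y$. It can also serve the ball by making a round trip to $z$ whenever $r<\dist(y,z)$. For $y\ne z$ this event has probability at most $s(A\,\dist(y,z))\le\beta f(y)/\dist(y,z)$. Thus $\E\,\OPT_{\rm ball}$ is at most $2\beta$ times the adversary's expected cost. This also holds for an adaptive online adversary, which chooses $y$ before $U$ is drawn.

Against an oblivious adversary, let $V$ be an independent copy of $\mathcal A$. The points $w_t$ do not depend on its randomness. Against an adaptive online adversary, let $V$ be the deterministic $k$-competitive algorithm of~\cite{CKZ}.
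\end{proof}

We prove Theorem~\ref{thm:balls} in two stages. The first runs $\mathcal A$ and consults only its distribution. It withholds every ball that already has more than one server's worth of mass nearby. The remaining balls lie in sparse regions, where an old point can safely be requested again. The second stage uses the surplus mass to find points for the withheld balls. Both stages need the next lemma.

\subsection{A lemma on moving mass}

A \emph{flow} is a measure space of particles, of total mass $k$, each following a finite sequence of positions. Particles may be subdivided. Write $\mu_\tau$ for the distribution of mass at time $\tau$. Total lengths of jumps are always weighted by mass, and the \emph{cost} of the flow is the total length of all its jumps.

Call $(q,R,s,t)$, with $R>0$ and $s<t$, a \emph{dispersal} if for some $\theta\le2$,
\[
\mu_s(B(q,R/K))\ge\theta+0.1\qquad\text{and}\qquad\mu_t(B(q,R))\le\theta.
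\]
It \emph{covers} $(x,\tau)$ if $x\in B(q,R)$ and $s<\tau\le t$.

\begin{lemma}\label{lem:disp}
Consider a flow of cost $F$ and a family of dispersals. Suppose that for every $(x,\tau)$, the members covering $(x,\tau)$ satisfy the following.
\begin{enumerate}
\item[(i)] Any two of their radii differ by a factor of at least $2$.
\item[(ii)] They can be assigned disjoint sets of particles, each of mass at least $1/4$, so that the set assigned to a member of radius $R$ lies in $B(x,100R)$ at time $\tau$.
\end{enumerate}
Then the radii in the family sum to $O(L^2)F$.
\end{lemma}

\begin{proof}
For one dispersal, put $g(x)=e^{-L\dist(x,q)/R}$ and $m_\tau=\int(g-e^{-L})_+\,d\mu_\tau$. Then $m_t\le\theta$ and $m_s\ge0.98(\theta+0.1)\ge\theta+0.05$. Therefore
\[
0.01\le\ln\frac{1+m_s}{1+m_t}\le\sum_{s<\tau\le t}\frac{m_{\tau-1}-m_\tau}{1+m_\tau}.
\]
A jump from $x$ to $x'$ lowers $(g-e^{-L})_+$ by at most $(L/R)g(x)\dist(x,x')$, and does not lower it unless $x\in B(q,R)$. Multiply by $R$ and sum over the family. It remains to show that, for each $(x,\tau)$, the sum of $g(x)/(1+m_\tau)$ over the members covering $(x,\tau)$ is $O(L)$.

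By (ii) there are at most $4k$ such members. List them by increasing radius $R_1,R_2,\dots$, and let $j_0=\lceil\log_2(100L)\rceil$. If $i\le j-j_0$, the particles of the $i$-th member lie within $100R_i\le R_j/L$ of $x$, by (i). On them, the function $g$ of the $j$-th member is at least $g(x)/e$. Since $ke^{-L}<1$, the $j$-th member has $1+m_\tau\ge(j-j_0)g(x)/(4e)$. Every term is also at most $1$. The sum is thus at most $j_0+4e(1+\ln 4k)=O(L)$.
\end{proof}

\subsection{From balls to a fractional solution}

We forward certain points to $\mathcal A$. Its servers, over all outcomes of its randomness, form a flow $\mu$. Time counts forwarded points, and the initial positions count as forwarded at time $0$. By laziness, particles jump only to the point just forwarded. That point then has mass $1$, and no point ever has more.

Let $\Lambda=160\alpha$ and $\Gamma=c_0\alpha L^2$, where $c_0$ is a large absolute constant. Given $B(z,r)$, put $S=\Lambda r$ and $D=\Gamma S$, and apply the first rule that fits the current $\mu$.
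\begin{enumerate}
\item[(a)] If $\mu(B(z,S))\le0.9$, forward $z$.
\item[(b)] If $\mu(B(z,D))\ge1.5$, forward nothing and call the request \emph{crowded}.
\item[(c)] Otherwise forward again the most recently forwarded point of $B(z,S)$.
\end{enumerate}
The forwarded sequence is a deterministic function of the balls, so the guarantee of $\mathcal A$ applies to it.

\begin{lemma}\label{lem:stage1}
The cost $F$ of this flow is at most $4\alpha\OPT_{\rm ball}+2b$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_k$ be the servers of an optimal solution for the balls. We serve the forwarded points with auxiliary servers $a_1,\dots,a_k$, at total cost $W$. When $x$ is forwarded for $B(z,r)$ and no auxiliary server is at $x$, choose $i$ with $y_i\in B(z,r)$ and move $a_i$ to $x$. With the potential $\sum_i\dist(a_i,y_i)$, this move has amortized cost at most $2\dist(y_i,x)$. The moves of the $y_i$ contribute at most $\OPT_{\rm ball}$.

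Under rule (a) the amortized cost is at most $2r$, while the flow pays at least $0.1S$. These steps contribute at most $20F/\Lambda$.

Call a use of rule (c) a \emph{miss} if $r>0$ and an auxiliary server has to move. Its amortized cost is at most $4S$. Consider a miss at time $t$ that forwards $p$, and let $s_0$ be the previous time $p$ was forwarded. No point of $B(z,S)$ is forwarded strictly between $s_0$ and $t$. So the particles in $B(z,S)$ at time $t-1$, whose mass exceeds $0.9$, have been still since $s_0$. The auxiliary server that was at $p$ at time $s_0$ left at some time $s\in(s_0,t)$, for a forwarded point $p'\notin B(z,S)$.

If $\dist(p,p')\ge8S$, charge the miss to this move. No move is charged twice, so these misses contribute at most $W/2$. The misses at which the flow pays at least $D/20$ contribute at most $80F/\Gamma$.

For each remaining miss we have
\begin{equation}\label{eq:miss}
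\mu_s(B(z,9S))\ge1.9,\qquad \mu_t(B(z,D/2))\le1.6.
\end{equation}
The first bound counts the still particles and the unit mass at $p'$. The second holds because $\mu_{t-1}(B(z,D))<1.5$, and mass at most $0.1$ can jump a distance $D/2$ at time $t$. Since $\Gamma\ge90K$, the tuple $(z,D/10,s,t)$ is a dispersal.

We check the hypotheses of Lemma~\ref{lem:disp}. Assign to this dispersal the particles that are in $B(z,S)$ at time $t-1$ and at $p$ at time $t$. By~\eqref{eq:miss} their mass is at least $0.9+1-1.6=0.3$. They lie in $B(z,S)$ throughout $[s,t]$.

Suppose that another such miss, with parameters $\hat z,\hat S,\hat D,\hat s,\hat t$ and $\hat t>t$, covers a common pair $(x,\tau)$. Then $\hat s<t<\hat t$, so $p\notin B(\hat z,\hat S)$. The two assigned sets are therefore in different places at time $t$, which gives (ii). If $\hat D\le2D$, then $B(\hat z,\hat S)\subseteq B(z,D/2)$. At time $t$ the latter ball would contain mass $0.9$ in $B(\hat z,\hat S)$ and mass $1$ at $p$, contradicting~\eqref{eq:miss}. This gives (i).

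Hence the remaining misses contribute $O(L^2)F/\Gamma$. For large $c_0$ we obtain $W\le2\OPT_{\rm ball}+F/(2\alpha)$. The lemma follows from $F\le\alpha W+b$.
\end{proof}

\subsection{From the fractional solution to points}

If a request forwards a point, we output that point. For crowded requests we maintain \emph{hubs}. A hub has a fixed center $c$, a fixed radius $R$, and a moving \emph{pointer} $p$.

Let $\rho(x)$ be the least radius of a ball about $x$ of mass at least $1.4$. It is always positive. To open a hub for a crowded request $(z,D)$, start at $c=z$. As long as some point $c'\in B(c,20\rho(c))$ in the finite support of $\mu$ has $\rho(c')<\rho(c)/2$, replace $c$ by $c'$. Then set $R=\rho(c)$ and $p=c$. We have $R\le D$ and $\dist(c,z)\le40D$. At the moment of opening,
\begin{equation}\label{eq:open}
\mu(B(x,R/5))<1.4\qquad\text{for all }x\in B(c,10R),
\end{equation}
since otherwise a support point of that ball would continue the descent.

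After each forwarded point, we close a hub if either of the following holds.
\begin{enumerate}
\item[(C1)] The jumps starting in $B(c,3R)$ since its opening have total length more than $R/10$.
\item[(C2)] Some $x\in B(c,10R)$ has $\mu(B(x,R/(5K)))\ge1.5$.
\end{enumerate}
If the hub stays open, its pointer moves to the forwarded point $x$ provided that $x\in B(c,2R)$ or $\dist(x,p)\le R/(5K)$.

For a crowded request $(z,D)$, we output the pointer of any open hub with $R\le5KD$ and $\dist(z,c)\le200KD$. If there is none, we open a hub and output its pointer.

\begin{lemma}\label{lem:hubs}
An open hub has $\mu(B(c,1.5R))\ge1.2$ and $p\in B(c,3R)$. For two open hubs, the balls $B(c,3R)$ are disjoint. If their radii differ by a factor less than $2$, the balls $B(c,11R)$ are disjoint too.
\end{lemma}

\begin{proof}
At opening, $B(c,R)$ has mass at least $1.4$. While (C1) fails, at most $0.2$ of this mass can leave $B(c,1.5R)$.

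Consider a move of the pointer from $p$ to some $x\notin B(c,2R)$, $x\ne p$, and assume inductively that $p\in B(c,3R)$. Then $p\ne c$, so $p$ had mass $1$ when the pointer was last set. Now $x$ has mass $1$ and (C2) fails, so $p$ has mass less than $1/2$. Every particle that left $p$ went either to $x$, or to a point that the pointer did not follow and which is thus farther from $p$. The jumps from $p$ in this period therefore have total length at least $\dist(p,x)/2$. These periods are disjoint and (C1) fails, so all such moves have total length at most $R/5$. This keeps the pointer in $B(c,3R)$.

Finally, let $(c,R)$ be opened for $(z,D)$ while $(c',R')$ is open. If $R'\le5KD$, then $\dist(c,c')>200KD-40D\ge11(R+R')$. If $R'>5KD$, then $z\notin B(c',10R')$, because (C2) fails for $(c',R')$. In this case $R'>2R$ and $\dist(c,c')>9R'\ge3(R+R')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
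By Lemma~\ref{lem:hubs} every output lies within $215KD$ of $z$. So we may take $C=215K\Gamma\Lambda$.

We first bound the sum of the radii of all hubs. For this purpose only, append a step in which every particle jumps to one of the initial positions, the same for all. The cost becomes $F'\le2F+kD_0$, where $D_0$ is the diameter of the initial configuration. This step closes every remaining hub: by (C2) if the destination lies in $B(c,10R)$, and by (C1) otherwise.

The hubs closed by (C1) have total radius at most $10F'$, since open hubs have disjoint balls $B(c,3R)$. By~\eqref{eq:open}, a hub closed by (C2) at $x$ gives a dispersal of the time-reversed flow, with center $x$ and radius $R/5$. It covers only points of $B(c,11R)$, at times when the hub is open. Assign to it the particles currently in $B(c,1.5R)$. Lemma~\ref{lem:hubs} gives both hypotheses of Lemma~\ref{lem:disp}. Hence $\sum R=O(L^2)F'$.

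Next we modify the original flow so that it has unit mass at every output. Each open hub keeps unit mass at its pointer by \emph{borrowing} particles whose true positions are in $B(c,1.5R)$. Lemma~\ref{lem:hubs} shows that enough are available. A borrowed particle is returned just before it is due to jump. All loans of a hub are returned when it closes or its pointer is set, even to the same point. Each loan costs at most $9R$ per unit mass.

A forwarded point $x$ still receives its unit mass. Indeed, if $x\in B(c,1.5R)$, that hub closes or sets its pointer to $x$, and returns its loans. In particular a newly set pointer needs no loan. So a hub borrows at most one unit at opening, and later only replaces particles that jump to a point its pointer does not follow. Each such jump starts in $B(c,3R)$ and has length at least $R/(5K)$. The modified flow therefore costs at most $F+9\sum R+45KF=O(L^2)F'$.

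The offline $k$-server problem is a minimum cost flow problem with integral optimum~\cite{CKPV}. Thus a flow with unit mass at every $w_t$ costs at least $\OPT(w)$. Lemma~\ref{lem:stage1} completes the proof.
\end{proof}

\section{Minimax regret}

Let $B$ be the unit ball of $\RR^d$. For a tuple or set $u$ of at most $k$ points, write $\ell_t(u)=\min_{x\in u}f_t(x)$. In round $t$ the player announces a distribution over tuples. The adversary then chooses a convex $1$-Lipschitz $f_t$, and the player pays the expectation of $\ell_t$. Let $\Reg(k,d,T)$ be the minimax value of the player's total loss minus $\min_u\sum_t\ell_t(u)$.

\begin{thm}\label{thm:regret}
Let $k\ge2$, $d,T\ge1$ and $\lambda=\min\{d,\ln k\}$. Then, with absolute constants,
\[
\Reg(k,d,T)=\Theta\Big(k^{-1/d}\min\big\{T,\ (k\lambda T^2)^{1/3},\ (d\lambda)^{1/4}\sqrt{kT}\big\}\Big).
\]
The lower bound holds for i.i.d.\ losses from a known distribution.
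\end{thm}

When $d\ge\ln k$ the factor $k^{-1/d}$ is of constant order. When $d\le\ln k$ the expression equals $k^{-1/d}\min\{T,\sqrt{kdT}\}$. We defer the upper bound in the latter range to Appendix~\ref{app}.

\subsection{A hierarchy of experts}

An \emph{expert} proposes a tuple in each round, based on past losses. We extend $\ell_t$ to experts and, by taking expectations, to mixtures of experts.

\begin{lemma}\label{lem:prod}
Let $E_0=\{e_0\},E_1,\dots,E_n$ be finite sets of experts, where members of $E_{i-1}$ have children in $E_i$. Suppose that $\eta_{i+1}\ge2\eta_i>0$, and that $\eta_i|\ell_t(e')-\ell_t(e)|\le1/4$ whenever $e'$ descends from $e\in E_{i-1}$. Then there is a strategy $P$ such that, for every descending path $e_0,\dots,e_m$,
\[
\sum_t\big(\ell_t(P)-\ell_t(e_m)\big)\le\sum_{i=1}^n\frac{\ln(|E_i|+1)}{\eta_i}+2\sum_{i=1}^m\eta_i\sum_t\big(\ell_t(e_i)-\ell_t(e_{i-1})\big)^2.
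\]
\end{lemma}

\begin{proof}
Let $P_e=e$ for $e\in E_n$. For $e\in E_{i-1}$, let $P_e$ mix the options $e$ and $P_c$, where $c$ ranges over the children of $e$. Option $o$ has weight $\prod_{s<t}(1-\eta_i(\ell_s(o)-\ell_s(e)))$. In round $t$ the total weight is multiplied by $1-\eta_i(\ell_t(P_e)-\ell_t(e))$. Put $\psi_\eta(x)=-\ln(1-\eta x)/\eta$. Then every option $o$ satisfies
\begin{equation}\label{eq:prod}
\sum_t\psi_{\eta_i}\big(\ell_t(P_e)-\ell_t(e)\big)\le\frac{\ln(|E_i|+1)}{\eta_i}+\sum_t\psi_{\eta_i}\big(\ell_t(o)-\ell_t(e)\big).
\end{equation}
Convexity gives $\psi_\eta(x+y)\le\psi_{2\eta}(x)+\psi_{2\eta}(y)$. Also $\psi_\eta$ is nondecreasing in $\eta$, and $x\le\psi_\eta(x)\le x+\eta x^2$ for $|\eta x|\le1/2$.

Let $Q_i=\sum_t\psi_{\eta_{i+1}}(\ell_t(P_{e_i})-\ell_t(e_i))$ for $i<n$, and $Q_n=0$. Write $y_{i,t}=\ell_t(e_i)-\ell_t(e_{i-1})$. Taking $o=P_{e_i}$ in~\eqref{eq:prod} gives
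\[
Q_{i-1}\le\frac{\ln(|E_i|+1)}{\eta_i}+Q_i+\sum_t\big(y_{i,t}+2\eta_iy_{i,t}^2\big).
\]
If $m<n$, taking $o=e=e_m$ gives $Q_m\le\ln(|E_{m+1}|+1)/\eta_{m+1}$. Sum these inequalities and take $P=P_{e_0}$, using $Q_0\ge\sum_t(\ell_t(P)-\ell_t(e_0))$.
\end{proof}

\subsection{Upper bound in high dimension}

Gradient descent gives a small family of experts, one of which is seldom much worse than the comparator $u$. That expert may often be much better than $u$, so its losses need not approximate those of $u$. But in that event it also beats $u$ in total, and we can stop descending the hierarchy. Write $\Delta(e)=\sum_t(\ell_t(e)-\ell_t(u))_+$.

\begin{lemma}\label{lem:experts}
Let $0<\delta\le r\le1$ and $M=\lceil4kr^2/\delta^2\rceil\le T$. There is a random family $E$ of experts with
\[
\ln|E|\le kd\ln(3/r)\,\mathbf 1_{r<1}+10(r/\delta)^2k\ln k
\]
such that $\E\min_{e\in E}\Delta(e)\le\delta T$ for every fixed loss sequence and every $u$.
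\end{lemma}

\begin{proof}
Split time into $M$ blocks of length $\lceil T/M\rceil$, padding with zero losses. Sample one round from each block, uniformly and independently. Fix an $r$-net of $B$ of size at most $(3/r)^d$, using $\{0\}$ if $r=1$.

An expert is specified by $k$ starting points $x_1,\dots,x_k$ in the net and one symbol in $\{0,\dots,k\}$ per block. It stays fixed within a block. After a block with symbol $j\ne0$ and sampled round $t$, it takes a projected subgradient step for $f_t$ at $x_j$, with step size $\xi=r\sqrt{k/M}$. This gives the bound on $|E|$.

Given $u$, start each $x_j$ within $r$ of $u_j$. In a block with sampled round $t$, use symbol $0$ if $\ell_t(x)\le\ell_t(u)$, and otherwise an index $j$ with $f_t(u_j)=\ell_t(u)$. In the second case the updated point $x_j'$ satisfies
\[
\ell_t(x)-\ell_t(u)\le f_t(x_j)-f_t(u_j)\le\frac{\|x_j-u_j\|^2-\|x_j'-u_j\|^2}{2\xi}+\frac\xi2.
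\]
So the sampled rounds contribute at most $r\sqrt{kM}$ to $\Delta$. Each sample is independent of the tuple played in its block. Hence $\E\Delta\le\lceil T/M\rceil r\sqrt{kM}\le\delta T$.
\end{proof}

\begin{prop}
In every dimension, $\Reg=O((k\ln k)^{1/3}T^{2/3})$. If $d\ge\ln k$, then also $\Reg=O((d\ln k)^{1/4}\sqrt{kT})$.
\end{prop}

\begin{proof}
Take $\delta_*=0$ for the first bound and $\delta_*=\sqrt{(\ln k)/d}$ for the second. Define the decreasing function
\[
H(\delta)=\begin{cases}13\,\delta^{-2}k\ln k,&\delta\ge\delta_*,\\ kd\,(13+\ln(\delta_*/\delta)),&\delta<\delta_*.\end{cases}
\]
Let $\delta_i=4^{-i}$ and $\eta_i=\sqrt{H(\delta_i)/(\delta_iT)}$, so that $\eta_{i+1}\ge2\eta_i$. Let $n$ be the largest $i\ge1$ with $\eta_i\le1/16$, or $0$ if there is none.

For $1\le i\le n$, take $E_i$ from Lemma~\ref{lem:experts} with $\delta=\delta_i$ and $r=\min\{1,\delta_i/\delta_*\}$. This is allowed because $M\le H(\delta_i)\le T$, and it gives $\ln(|E_i|+1)\le H(\delta_i)$. Let $e_0$ always play the origin. Make every member of $E_i$ a child of every member of $E_{i-1}$. Losses in a round differ by at most $2$, so Lemma~\ref{lem:prod} applies. The player announces the distribution of $P$ averaged over the sampled rounds. This depends only on past losses, so it suffices to consider a fixed loss sequence and its optimal $u$.

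Choose $e_i\in E_i$ minimizing $\Delta$, and put $\Delta_i=\Delta(e_i)$. Then $\E\Delta_i\le\delta_iT$, including for $i=0$. Let $G_i=\sum_t(\ell_t(u)-\ell_t(e_i))$ and choose $m$ maximizing $G_m$. Since $\sum_t|\ell_t(e_i)-\ell_t(u)|=2\Delta_i+G_i$, we have for every $1\le i\le n$
\[
\sum_t\big(\ell_t(e_i)-\ell_t(e_{i-1})\big)^2\le4(\Delta_i+\Delta_{i-1}+G_m).
\]
By Lemma~\ref{lem:prod}, the regret is at most
\[
\sum_{i=1}^n\Big(\frac{H(\delta_i)}{\eta_i}+8\eta_i(\Delta_i+\Delta_{i-1})\Big)-\Big(1-8\sum_{i=1}^n\eta_i\Big)G_m.
\]
Now $8\sum_i\eta_i\le1$ and $-G_m\le-G_n\le\Delta_n$. Taking expectations,
\begin{equation}\label{eq:sum}
\Reg\le\delta_nT+41\sum_{i=1}^n\sqrt{H(\delta_i)\delta_iT}.
\end{equation}

If $\delta_*=0$, the summands double at each step and the last is $\eta_n\delta_nT$. So~\eqref{eq:sum} is $O(\delta_nT)$, and $\eta_{n+1}>1/16$ gives $\delta_n^3=O(k\ln k/T)$.

For the second bound, $\eta_{n+1}>1/16$ gives $\delta_nT\le64\sqrt{H(\delta_{n+1})\delta_{n+1}T}$. The series $\sum_{i\ge1}\sqrt{H(\delta_i)\delta_iT}$ decays geometrically on both sides of $\delta_*$. Its sum is $O(\sqrt{kd\,\delta_*T})$, as required.
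\end{proof}

Together with the trivial bound $\Reg\le T$, this proves the upper bound of Theorem~\ref{thm:regret} for $d\ge\ln k$.

\subsection{Lower bound}

We will use two elementary facts. First, if $Z$ is a sum of independent symmetric $\{0,\pm1\}$-valued variables and $\E Z^2=\nu$, then $\E Z^4\le\nu+3\nu^2$. H\"older's inequality then gives
\begin{equation}\label{eq:khin}
\E|Z|\ge\tfrac12\min\{\nu,\sqrt\nu\}.
\end{equation}
Second, for any real $\kappa$ and any finite set of points $x$,
\begin{equation}\label{eq:cap}
\min_xf(x)\ge\kappa-\sum_x(\kappa-f(x))_+.
\end{equation}

\begin{prop}\label{prop:lower}
If $2\le q\le k$, $n\ge40$ and $d\ge20n\ln q$, then
\[
\Reg=\Omega\big(k^{-1/d}\min\{T/\sqrt n,\ n^{1/4}\sqrt{kT\ln q}\}\big).
\]
\end{prop}

Each action will spell a word of length $n$. Some rounds ask for a given letter in a given position, which pushes the actions towards words with a force of order $n^{-1/2}$. Other rounds penalize codewords at random. The player could escape these penalties by averaging codewords, so we make them rare enough that averaging does not pay.

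\begin{proof}
\emph{Letters and codes.} Split the $k$ indices, which we call \emph{sites}, into $h=\lfloor k/q\rfloor$ groups with sizes in $[q,2q)$. Label the sites of a group of size $q'$ by the letters $a\in\mathbb Z_{q'}$. Let $b=\lceil8\ln2q\rceil$. Hoeffding's inequality and a greedy choice of sign vectors give unit vectors $\phi_a\in\RR^b$ with pairwise inner products at most $1/2$. Their pairwise distances are then at least $1$.

Let $N=\lfloor\frac n8\log_2q\rfloor\ge\frac n8\ln q$. By Markov's inequality applied to $q'$ raised to the number of agreements, a uniform word of $\mathbb Z_{q'}^n$ agrees with a given word in at least $3n/4$ positions with probability at most $((2-1/q')/q'^{3/4})^n\le q'^{-0.15n}$. We can therefore greedily choose $q'^{0.15n-1}\ge2^N$ words so that each is at Hamming distance at least $n/4$ from every shift $w+(c,\dots,c)$ of every other. Index $2^N$ of them as $w_\omega$, with $\omega\in\{\pm1\}^N$. Let $V_\omega$ be the set of words within distance $n/16$ of a shift of $w_\omega$, and let $V=\bigcup_\omega V_\omega$. Different classes $V_\omega$ are at distance at least $n/8$. Call the first $\lceil q'/16\rceil$ sites of each group \emph{coded}, and let $m\ge k/16$ be the total number of coded sites.

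\emph{The losses.} Since $(n+1)b\le d$, we may write points of $\RR^d$ as $x=(x_0,x_1,\dots,x_n,x^\perp)$, with $x_i\in\RR^b$ and
\[
\|x\|^2=|x_0|^2+\frac1n\sum_{i=1}^n|x_i|^2+|x^\perp|^2.
\]
Identify a word $v$ with $(\phi_{v_1},\dots,\phi_{v_n})$. Put $\varrho(x,y)=\frac1n\sum_{i=1}^n|x_i-y_i|$ and $\langle x,v\rangle=\frac1n\sum_{i=1}^n x_i\cdot\phi_{v_i}$. For $l\le N$ and $\sigma=\pm1$, define the penalty
\[
G_{l,\sigma}(x)=\max\{(\langle x,v\rangle-\tfrac{15}{16})_+:v\in V_\omega,\ \omega_l=\sigma\}.
\]
For $v\in V_\omega$ we have
\begin{equation}\label{eq:pen}
G_{l,\sigma}(v)=\tfrac1{16}\mathbf 1_{\omega_l=\sigma},\qquad G_{l,\sigma}(x)\ge\mathbf 1_{\omega_l=\sigma}\big(\tfrac1{16}-\varrho(x,v)\big)_+.
\end{equation}

Give the groups their own origins, pairwise at least $6$ apart, in the ball of radius $6h^{1/d}$. This is possible by volume. Let $\delta=n^{-1/2}$ and $p=\delta/4$. Each round picks a uniform site, with letter $a$, and uses coordinates centered at the origin of its group. The loss is $(\|x\|-\sqrt2)_+$ plus one of the following, each with probability $1/2$.
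\begin{enumerate}
\item A \emph{letter round} adds $\delta|x_i-\phi_a|$, for a uniform $i\in[n]$.
\item A \emph{site round} adds $|x_0-\phi_a|$. If the site is coded, it also adds $\varrho(x,\mathrm{conv}V)$ and, with probability $p$, the penalty $G_{l,\sigma}(x)$ for uniform $l$ and $\sigma$.
\end{enumerate}
These losses are convex and $4$-Lipschitz.

\emph{The player's loss.} Fix any $k$ actions in $\RR^d$. An action belongs to a group if it is at distance less than $3$ from its origin. Its loss exceeds $1$ in the rounds of any group to which it does not belong. For an action in a group, let
\[
e(x)=\frac1n\sum_{i=1}^n\min\big\{\tfrac12,\min_a|x_i-\phi_a|\big\},
\]
and put $e(x)=0$ for other actions. Each $x_i$ is at distance less than $1/2$ from at most one letter. So~\eqref{eq:cap} with $\kappa=\delta/2$ shows that the expected losses of letter rounds, summed over all sites, are at least $\delta\sum_xe(x)$.

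For site rounds, let $x$ belong to a group and put $\zeta=\varrho(x,\mathrm{conv}V)$. We claim that some $v\in V$ satisfies
\begin{equation}\label{eq:round}
\varrho(x,v)\le9\zeta+8e(x).
\end{equation}
Let $y=\E_{v\sim\pi}v$ attain $\zeta$. For every letter $a$ we have $|y_i-\phi_a|\ge1-y_i\cdot\phi_a\ge\frac12\pi(v_i\ne a)$. For independent $v,v'\sim\pi$, we also have $\E|\phi_{v_i}-\phi_{v'_i}|\le4\pi(v_i\ne a)$. Hence $\E\varrho(y,v)\le\E\varrho(v,v')\le8e(y)\le8(e(x)+\zeta)$, which proves~\eqref{eq:round}.

Let $\kappa_s=p/32$ for a coded site $s$ and $\kappa_s=0$ otherwise. Apply~\eqref{eq:cap} to the site rounds of $s$ with $\kappa=\kappa_s+1/4<1/2$. Each action $x$ contributes to at most one site, and we claim that its expected contribution is at most $1/4+\delta e(x)$. This is clear if the site is not coded or if $\zeta\ge\kappa_s$. Otherwise~\eqref{eq:pen} and~\eqref{eq:round} bound it by
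\[
\tfrac14-\zeta+\tfrac p2\varrho(x,v)\le\tfrac14+\delta e(x).
\]
So the expected losses of site rounds, summed over all sites, are at least $mp/32-\delta\sum_xe(x)$. Adding the two kinds of rounds, the player's expected total loss is at least
\[
\frac{mpT}{64k}=\frac{mN\nu}{32},\qquad\text{where }\nu=\frac{pT}{2kN}.
\]

\emph{The comparator.} Let $n_{s,l,\sigma}$ count the rounds of site $s$ with penalty $G_{l,\sigma}$. Process the coded sites of each group in order. For site $s$, choose $\omega$ so that each $\omega_l$ minimizes $n_{s,l,\omega_l}$. Fewer than $q'/16$ words have been chosen so far in the group. By averaging, some shift of $w_\omega$ repeats an already used letter in at most $n/16$ positions. Replace those letters by unused ones to obtain a word of $V_\omega$. Then give words to the other sites so that every position uses every letter exactly once.

Place the action of the site with letter $a$ and word $v$ at $(\phi_a,v,0)$. These actions pay only penalties, for a total of at most $\frac1{16}\sum_{s,l}\min_\sigma n_{s,l,\sigma}$. By~\eqref{eq:khin}, the expectation of this sum is at most $\frac{mN}{32}(\nu-\frac12\min\{\nu,\sqrt\nu\})$. The expected regret is therefore at least
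\[
\frac{mN}{64}\min\{\nu,\sqrt\nu\}=\Omega\big(\min\{T/\sqrt n,\ n^{1/4}\sqrt{kT\ln q}\}\big).
\]
The comparator lies in the ball of radius $8k^{1/d}$. Rescaling to the unit ball and to Lipschitz constant $1$ divides the regret by $32k^{1/d}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:regret}]
Suppose first that $d\ge800\ln k$. Take $q=k$ and let $n_*=(T/(k\ln k))^{2/3}$. If $n_*\le40$, then $n=40$ gives $\Omega(T)$. Otherwise take $n=\lfloor\min\{n_*,d/(20\ln k)\}\rfloor$. The second term in Proposition~\ref{prop:lower} is then the smaller one, and it has order $\min\{(k\ln k)^{1/3}T^{2/3},(d\ln k)^{1/4}\sqrt{kT}\}$.

If $800\ln2\le d<800\ln k$, take $n=40$ and $q=\lfloor e^{d/800}\rfloor$. This gives $\Omega(k^{-1/d}\min\{T,\sqrt{kdT}\})$, which suffices since $\lambda\le d$.

Finally let $d<800\ln2$. Choose $k$ points $o_s$, pairwise at least $6$ apart, in the ball of radius $6k^{1/d}$, and fix a unit vector $v$. Use the loss $\|x-o_s-\sigma v\|$ for uniform $s$ and $\sigma=\pm1$. In~\eqref{eq:cap} with $\kappa=2$, each action contributes for at most one $s$, and contributes at most $1$ on average over $\sigma$. So the player pays at least $1$ per round in expectation. Choosing the more frequent of $o_s\pm v$ for each $s$ gives regret at least $\frac12\min\{T,\sqrt{kT}\}$, by~\eqref{eq:khin}. Rescale as before.
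\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABN} A. Antoniadis, N. Barcelo, M. Nugent, K. Pruhs, K. Schewior, M. Scquizzato. Chasing convex bodies and functions. LATIN 2016.
\bibitem{AB} S. Ashkezari, S. Ben-David. Optimal multiclass online regret with arbitrary label spaces. arXiv:2610.32339.
\bibitem{BBKTW} S. Ben-David, A. Borodin, R. Karp, G. Tardos, A. Wigderson. On the power of randomization in on-line algorithms. Algorithmica, 1994.
\bibitem{BPS} S. Ben-David, D. P\'al, S. Shalev-Shwartz. Agnostic online learning. COLT 2009.
\bibitem{BCR} S. Bubeck, C. Coester, Y. Rabani. The randomized $k$-server conjecture is false! STOC 2023.
\bibitem{BRS} S. Bubeck, Y. Rabani, M. Sellke. Online multiserver convex chasing and optimization. SODA 2021; arXiv:2004.07346.
\bibitem{CGGG} N. Cesa-Bianchi, P. Gaillard, C. Gentile, S. Gerchinovitz. Algorithmic chaining and the role of partial feedback in online nonparametric learning. COLT 2017.
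\bibitem{CMS} N. Cesa-Bianchi, Y. Mansour, G. Stoltz. Improved second-order bounds for prediction with expert advice. Machine Learning, 2007.
\bibitem{CKPV} M. Chrobak, H. Karloff, T. Payne, S. Vishwanathan. New results on server problems. SIAM J. Discrete Math., 1991.
\bibitem{CHM} C. Coester, Y. Huang, M. Mitzenmacher. Competitive online clustering with movement cost. arXiv:2610.22824.
\bibitem{CKZ} C. Coester, E. Koutsoupias, M. Zbysi\'nski. The $k$-server conjecture is true. arXiv:2609.15979.
\bibitem{Fel} V. Feldman. Generalization of ERM in stochastic convex optimization: the dimension strikes back. NIPS 2016.
\bibitem{Lee} J. R. Lee. Fusible HSTs and the randomized $k$-server conjecture. arXiv:1711.01789. (The main claim was later withdrawn; no result of it is used here.)
\bibitem{MMS} M. Manasse, L. McGeoch, D. Sleator. Competitive algorithms for server problems. J. Algorithms, 1990.
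\bibitem{OAI} OpenAI. Squared-logarithmic randomized $k$-server on arbitrary metrics. Preprint, September 24, 2026, github.com/openai/math.
\bibitem{Zin} M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.
\end{thebibliography}

\appendix
\section{Upper bound in low dimension}\label{app}

We prove $\Reg=O(r\min\{T,\sqrt{kdT}\})$, where $r=3k^{-1/d}$. For $j\in\mathbb Z$ let $\epsilon_j=4^{-j}r$. Fix an $\epsilon_j$-net $\mathcal N_j$ of $B$ with nearest-point map $\pi_j$. We take $\mathcal N_j=\{0\}$ if $\epsilon_j\ge1$, and $|\mathcal N_j|\le(3/\epsilon_j)^d=k4^{jd}$ whenever $\epsilon_j\le3$. Playing $\mathcal N_0$ gives regret at most $rT$. We may thus assume that $\theta=\sqrt{kd/T}\le1/160$.

\paragraph{An optimal tuple seldom has large excess loss.}
Let $u$ be optimal and put $X_t=\ell_t(u)-\min_Bf_t\le2$. Comparison with $\mathcal N_0$ gives $\sum_tX_t\le rT$.

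Fix $j\le-1$ with $\epsilon_j\le3$. Greedily pair points of $u$ at distance at most $4r$. The unpaired points are no more numerous than a $2r$-net, so there are at most $k/2$ of them, and at least $k/4$ pairs. Assign each round to a point of $u$ attaining $\ell_t(u)$. The $|\mathcal N_j|\le4^jk$ least used pairs receive at most $4^{j+1}T$ rounds. Replace one point of each of these pairs so as to obtain a tuple $u^j\supseteq\mathcal N_j$. Then
\begin{equation}\label{eq:swap}
\ell_t(u^j)\le\min\{\ell_t(u),\min_Bf_t+\epsilon_j\}+Y_t,\qquad0\le Y_t\le4r,\qquad\sum_tY_t\le16\cdot4^jrT.
\end{equation}
Optimality of $u$ gives $\sum_t(X_t-\epsilon_j)_+\le16r^2T/\epsilon_j$. Hence $\sum_t(X_t-s)_+\le\min\{rT,64r^2T/s\}$ for all $s>0$. Integrating over $s\in(0,3\epsilon_j)$ yields
\begin{equation}\label{eq:tail}
\sum_t\min\{X_t,3\epsilon_j\}^2=O\big((1+|j|)r^2T\big)\qquad(j\le0).
\end{equation}

\paragraph{The hierarchy.}
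For a tuple $v$, define the constant experts
\[
e_j(v)=\pi_j(v)\quad(j>0),\qquad e_j(v)=\{y\in\mathcal N_0:\dist(y,\pi_j(v))\le2\epsilon_j\}\quad(j\le0).
\]
Each has at most $k$ points and is within Hausdorff distance $3\epsilon_j$ of $v$. For $j\le0$ it contains $\pi_0(v)$.

Let $a\ge0$ be the largest integer with $2^a\theta\le1/80$ and $\epsilon_{1-a}<1$. If $\epsilon_{-a}\ge1$, put $u'=u$. Otherwise $a\ge1$ and $2^{-a}<160\theta$, and we put $u'=u^{-a}$. In both cases $e_{-a}(u')=\mathcal N_0$. By~\eqref{eq:swap}, the total loss of $u'$ exceeds that of $u$ by $O(\theta rT)$.

For $-a\le j\le n$, let $E_j$ consist of the experts $e_j(v)$ with $e_{-a}(v)=\mathcal N_0$, and make $e_j(v)$ a child of $e_{j-1}(v)$. Descendants of a member of $E_{j-1}$ lie within Hausdorff distance $20\epsilon_j$ of it. So Lemma~\ref{lem:prod} applies with $\eta_j=\theta\max\{1,2^{-j}\}/\epsilon_j$. Counting subsets of $\mathcal N_j$ gives
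\[
\ln(|E_j|+1)\le k4^{jd}\quad(-a<j\le0),\qquad\ln(|E_j|+1)\le k(1+jd\ln4)\quad(j>0).
\]
Therefore $\sum_j\ln(|E_j|+1)/\eta_j=O(kdr/\theta)$.

Let $W_j=\sum_t(\ell_t(e_j(u'))-\ell_t(u'))^2$. For $j>0$ we have $W_j\le\epsilon_j^2T$. For $j\le0$, the difference being squared lies between $-\min\{X_t+4r,3\epsilon_j\}$ and $r$. So $W_j=O((1+|j|)r^2T)$ by~\eqref{eq:tail}. It follows that $\sum_j\eta_j(W_j+W_{j-1})=O(\theta rT)$. Choose $n\ge1$ with $\epsilon_n\le\theta r$ and apply Lemma~\ref{lem:prod} to the path $(e_j(u'))_j$. The regret is $O(kdr/\theta+\theta rT)=O(r\sqrt{kdT})$. \qed

\end{document}
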